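\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\rn}{{\mathbb R^n}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\cs}{{\mathcal S}}
\newcommand{\E}{{(E_\Phi^q)_t(\mathbb R^n)}}
\newcommand{\ls}{\lesssim}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large A Short Proof of the Fefferman--Stein Inequality
on Orlicz-Slice Spaces
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 42B25; Secondary 42B30, 42B35, 46E30.
\endgraf {\it Key words and phrases.} Maximal function, slice space,
Orlicz space, mixed norm, Hardy space, atom.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
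\maketitle

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}\quad This article gives a short proof of the
vector-valued maximal inequality on Orlicz-slice spaces, due to Zhang, Yang,
Yuan and Wang, for all of their parameters and with a constant independent of
the scale. The substitution $f(x)\mapsto f(x+y)$ turns the slice norm into a
mixed norm and commutes with the maximal operator, and a pointwise inequality
then replaces the Orlicz function by two powers. The only maximal estimate
quoted is the classical scalar weighted one. No local--global splitting,
covering of balls, Orlicz duality or extrapolation is needed. As an
application, the atomic characterization of Orlicz-slice Hardy spaces is proved
without the general theory of ball quasi-Banach function spaces.}
\end{minipage}
\end{center}

\section{Introduction\label{s1}}

The vector-valued maximal inequality of Fefferman and Stein \cite{fs} underlies
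the real-variable theory of the Hardy spaces $H^p(\rn)$. Sawano et al.\
\cite{shyy} showed that much of this theory extends to any ball quasi-Banach
function space which satisfies that inequality and a companion estimate on its
associate space. For a concrete space, the work therefore lies in these
estimates.

Zhang, Yang, Yuan and Wang \cite{zyyw} introduced the Orlicz-slice spaces $\E$,
which include the Wiener amalgam spaces and the slice spaces of Auscher and
Prisuelos-Arribas \cite{ap}. Their theory of the associated Hardy spaces rests
on \cite[Theorem 2.20]{zyyw}, which states that
\begin{equation}\label{FS}
\Bigg\|\bigg\{\sum_{j\in\zz}[\cm f_j]^r\bigg\}^{1/r}\Bigg\|_{\E}
\le C\Bigg\|\bigg\{\sum_{j\in\zz}|f_j|^r\bigg\}^{1/r}\Bigg\|_{\E}
\end{equation}
with $C$ independent of $t$, provided that $q,r\in(1,\infty)$ and $\Phi$ has
lower type greater than $1$ and finite upper type. Their proof, modeled on
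\cite[Lemma 4.1]{ap}, separates the radii below and above $t$. The small radii
are treated by the vector-valued inequality on Orlicz spaces \cite{kk} and a
covering argument. The large ones are treated by the vector-valued inequality on
$L^q(\rn)$, together with an equivalent $N$-function, its complementary function
and the Orlicz--H\"older inequality.

Another route is extrapolation, developed for these spaces by Ho
\cite{ho1,ho2}. In general, the vector-valued inequality holds on a ball Banach
function space if and only if $\cm$ is bounded on both the space and its
associate; see Sawano, Izuki and Noi \cite{sin} and the references there. Lerner
\cite{le} recently proved that the second condition follows from the first on
spaces with finite concavity. To obtain \eqref{FS} from these results, one needs
weighted theory and extrapolation, and one must still prove the scalar inequality
on $\E$.

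In this article, we prove \eqref{FS} directly. The starting point is that, up to
a constant factor, the slice norm of $f$ is the $L^q_x(L^\Phi_y)$ norm of
$f(x+y)$ on $\rn\times B(0,t)$, while
$$(\cm f)(x+y)=\cm[f(\cdot+y)](x).$$
Thus the ball $B(0,t)$ is merely a set of parameters, and neither its size nor
its shape matters.

More precisely, in Section \ref{s2}, we deduce \eqref{FS} (Theorem \ref{main})
from this observation and two short lemmas, both proved in full. Lemma
\ref{mixed} is the mixed-norm maximal inequality of Bagby \cite{ba}, which we
obtain by iterating the duality argument of \cite{fs}. Lemma \ref{two} passes
from two powers to $\Phi$. It is an elementary instance of the interpolation of
positive operators in Calder\'on--Lozanovski\u{\i} spaces, which goes back to
Shestakov and Berezhno\u{\i} (see \cite{ma}). The use of translations is in the
spirit of Calder\'on's transference principle \cite{ca1}. These ingredients are
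classical; what appears to be new is that together they give \eqref{FS}.

Sections \ref{s3} and \ref{s4} are an application and are not needed for
\eqref{FS}. The same two lemmas give an estimate for sums of averages
(Proposition \ref{av}), which takes the place of the duality results
\cite[Theorem 2.26 and Lemma 4.4]{zyyw}. We use it to prove the atomic
characterization \cite[Theorem 3.11]{zyyw}, again for all parameters and without
appealing to \cite{shyy}. The remaining characterizations in \cite{zyyw} are not
reproved here.

We close with some notation. For a measurable function $f$, let
$\langle f\rangle_E:=|E|^{-1}\int_Ef$ and
$\cm f(x):=\sup_{R>0}\langle|f|\rangle_{B(x,R)}$. On a function of several
variables, $\cm$ acts in the first one. For a sequence $f=\{f_j\}$, let
$|f|_r:=(\sum_j|f_j|^r)^{1/r}$. The exponent conjugate to $p$ is $p'$, and
$\varphi_\tau:=\tau^{-n}\varphi(\cdot/\tau)$. Constants implicit in $\ls$ and
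$\sim$ do not depend on $t$ or on the functions being estimated.

\section{Orlicz-slice spaces\label{s2}}

In this section, we prove \eqref{FS}. We first fix the definitions.

\begin{definition}
An \emph{Orlicz function} is a non-decreasing function
$\Phi:[0,\infty)\to[0,\infty)$ which vanishes only at $0$ and tends to infinity
at infinity. It has \emph{lower type} $p_-$ and \emph{upper type} $p_+$, where
$p_\pm\in(0,\infty)$, if there is a $K\in[1,\infty)$ such that, for all
$\tau\ge0$,
\begin{equation}\label{type}
\Phi(\sigma\tau)\le K\sigma^{p_-}\Phi(\tau)\ \ (0<\sigma\le1),\qquad
\Phi(\sigma\tau)\le K\sigma^{p_+}\Phi(\tau)\ \ (\sigma\ge1).
\end{equation}
These conditions force $p_-\le p_+$. For a measurable set $E\subset\rn$, let
$$\|f\|_{L^\Phi(E)}:=\inf\bigg\{\lambda>0:\ \int_E\Phi(|f|/\lambda)\le1\bigg\}.$$
For $t,q\in(0,\infty)$, the \emph{Orlicz-slice space} $\E$ consists of the
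measurable functions $f$ for which
$$\|f\|_{\E}:=\Bigg\{\int_\rn\bigg[\frac{\|f\|_{L^\Phi(B(x,t))}}
{\|1\|_{L^\Phi(B(x,t))}}\bigg]^q\,dx\Bigg\}^{1/q}<\infty.$$
\end{definition}

Let $B:=B(0,t)$. For $g$ on $\rn\times B$, let $\|g\|_{(q,\Phi)}$ be the
$L^q(\rn)$ norm of $x\mapsto\|g(x,\cdot)\|_{L^\Phi(B)}$. For $f$ on $\rn$, let
$f^\sharp(x,y):=f(x+y)$. By translation invariance,
\begin{equation}\label{lift}
\|f\|_{\E}=\frac{\|f^\sharp\|_{(q,\Phi)}}{\|1\|_{L^\Phi(B)}}
\qquad\text{and}\qquad(\cm f)^\sharp=\cm(f^\sharp).
\end{equation}

The one maximal estimate that we quote is the scalar inequality
\cite[Lemma 1]{fs}: for $s\in(1,\infty)$ and measurable $f,w\ge0$,
\begin{equation}\label{weight}
\int_\rn(\cm f)^sw\le C_{(n,s)}\int_\rn f^s\,\cm w.
\end{equation}
Given $\sigma$-finite measure spaces $\Omega_1,\dots,\Omega_k$ and a function
$g$ on $\rn\times\Omega_1\times\dots\times\Omega_k$, let
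$\|g\|_{(p_0,\dots,p_k)}$ be its iterated Lebesgue norm, with the last variable
integrated first. H\"older's inequality and its converse hold for these norms,
with exponents conjugated coordinatewise \cite{bp}.

\begin{lemma}\label{mixed}
If $p_0,\dots,p_k\in(1,\infty)$, then
$\|\cm g\|_{(p_0,\dots,p_k)}\le C\|g\|_{(p_0,\dots,p_k)}$, where $C$ depends
only on $n$ and the exponents.
\end{lemma}

\begin{proof}
We use induction on $k$. The case $k=0$ is \eqref{weight} with $w=1$. Let
$k\ge1$ and let $g\ge0$ have finite norm. Put $\vec p:=(p_0,\dots,p_{k-1})$ and
$G:=\|g\|_{L^{p_k}(\Omega_k)}$. Fix $s\in(1,\min_ip_i)$, and let $\theta:=s/p_k$
and $h:=G\,(g/G)^{1/\theta}$, with $h:=0$ where $G\in\{0,\infty\}$. Then
$g=h^\theta G^{1-\theta}$ and $\|h\|_{L^s(\Omega_k)}=G$ almost everywhere.
H\"older's inequality gives $\cm g\le(\cm h)^\theta(\cm G)^{1-\theta}$, and hence
$$\|\cm g\|_{L^{p_k}(\Omega_k)}\le H^\theta(\cm G)^{1-\theta}\le H+\cm G,
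\qquad\text{where }H:=\|\cm h\|_{L^s(\Omega_k)}.$$
The induction hypothesis gives $\|\cm G\|_{\vec p}\ls\|G\|_{\vec p}$. Together
with \eqref{weight}, it also gives, for any $w\ge0$ on
$\rn\times\Omega_1\times\dots\times\Omega_{k-1}$,
$$\int H^sw\ls\int G^s\,\cm w\le\|G\|_{\vec p}^s\,\|\cm w\|_{(\vec p/s)'}
\ls\|G\|_{\vec p}^s\,\|w\|_{(\vec p/s)'}.$$
Thus $\|H\|_{\vec p}\ls\|G\|_{\vec p}$, which completes the induction.
\end{proof}

\begin{lemma}\label{two}
Let $q,r\in[1,\infty)$ and let $\Phi$ be an Orlicz function satisfying
\eqref{type} with $p_-\ge1$. Let $T$ map sequences of non-negative measurable
functions on $\rn\times B$ to $[0,\infty]$-valued measurable functions on
$\rn\times B$. Assume that
\begin{enumerate}
\item[\rm(i)] if $\alpha,\beta>0$ and $f_j\le\alpha g_j+\beta h_j$ almost
everywhere for all $j$, then $Tf\le\alpha Tg+\beta Th$ almost everywhere;
\item[\rm(ii)] $\|Tg\|_{(q,p)}\le A\|\,|g|_r\|_{(q,p)}$ for all $g$ and both
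$p\in\{p_-,p_+\}$.
\end{enumerate}
Then $\|Tf\|_{(q,\Phi)}\le32KA\|\,|f|_r\|_{(q,\Phi)}$ for all $f$.
\end{lemma}

\begin{proof}
Applying \eqref{type} with $\sigma=a/v$ and $\tau=v$, we find that
\begin{equation}\label{pt}
v\le a\sum_\pm\bigg[\frac{K\Phi(v)}{\Phi(a)}\bigg]^{1/p_\pm}
\qquad\text{for all }a,v>0.
\end{equation}
Let $F:=|f|_r$ and $\lambda(x):=2\|F(x,\cdot)\|_{L^\Phi(B)}$. We may assume that
$\lambda\in L^q(\rn)$. Define
$$g_j^\pm:=\frac{f_j}F\,\lambda\,[\Phi(F/\lambda)]^{1/p_\pm}$$
where $F,\lambda\in(0,\infty)$, and $g_j^\pm:=0$ elsewhere; note that $F=0$ at
almost every point of the latter set. Since $\int_B\Phi(F/\lambda)\,dy\le1$, we
have $\|\,|g^\pm|_r\|_{(q,p_\pm)}\le\|\lambda\|_{L^q(\rn)}$. So, by (ii), the
functions $G^\pm:=Tg^\pm$ and
$\Lambda(x):=\sum_\pm\|G^\pm(x,\cdot)\|_{L^{p_\pm}(B)}$ satisfy
\begin{equation}\label{La}
\|\Lambda\|_{L^q(\rn)}\le4A\|F\|_{(q,\Phi)}.
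\end{equation}

Taking $v=F/\lambda$ in \eqref{pt} gives
$f_j\le a\sum_\pm[K/\Phi(a)]^{1/p_\pm}g_j^\pm$ almost everywhere. By (i), outside
a single null set,
$$Tf\le a\sum_\pm[K/\Phi(a)]^{1/p_\pm}G^\pm<\infty
\qquad\text{for all }a\in\{2^m:m\in\zz\}.$$
In particular, $Tf=0$ almost everywhere on $\{\Lambda=0\}\times B$. At a point
outside the null set where $Tf>0$ and $0<\Lambda<\infty$, choose such an $a$ with
$4K\Lambda a\le Tf<8K\Lambda a$. Then
$2K\Lambda\le[K/\Phi(a)]^{1/p_\pm}G^\pm$ for at least one of the signs, and so
$$\Phi\bigg(\frac{Tf}{8K\Lambda}\bigg)\le\Phi(a)
\le\frac12\sum_\pm\bigg(\frac{G^\pm}\Lambda\bigg)^{p_\pm}.$$
The integral of the right-hand side over $B$ is at most $1$. Hence
$\|Tf(x,\cdot)\|_{L^\Phi(B)}\le8K\Lambda(x)$ for almost every $x$, and
\eqref{La} completes the proof.
\end{proof}

We can now prove the main theorem, which is \cite[Theorem 2.20]{zyyw}.

\begin{theorem}\label{main}
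Let $t\in(0,\infty)$ and $q,r\in(1,\infty)$, and let $\Phi$ be an Orlicz function
of lower type $p_-\in(1,\infty)$ and upper type $p_+\in(0,\infty)$. Then
\eqref{FS} holds for every sequence $\{f_j\}_{j\in\zz}$ of measurable functions,
with $C$ depending only on $n$, $q$, $r$, $p_\pm$ and $K$.
\end{theorem}

\begin{proof}
Let $Tg:=|\{\cm g_j\}|_r$. Condition (i) of Lemma \ref{two} follows from the
sublinearity of $\cm$ and the triangle inequality in $\ell^r$. Condition (ii) is
Lemma \ref{mixed} on $\rn\times B\times\zz$ with the exponents $(q,p_\pm,r)$.
Apply Lemma \ref{two} to $\{|f_j|^\sharp\}_{j\in\zz}$ and use \eqref{lift}.
\end{proof}

\begin{remark}
The proof uses no convexity or continuity of $\Phi$ and no geometric property of
$B$. Theorem \ref{main} therefore holds, with the same constant, when the balls
$B(x,t)$ in the slice norm are replaced by the translates $x+W$ of any measurable
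set $W$ of finite positive measure.
\end{remark}

The same method gives the estimate that we need for atoms.

\begin{proposition}\label{av}
Let $t$, $q$ and $\Phi$ be as in Theorem \ref{main}, and let
$u\in(\max\{q,p_+\},\infty]$. For each $j$ in a countable set, let $Q_j$ be a cube
and let $b_j\ge0$ be supported in $Q_j$, with
$\|b_j\|_{L^u(\rn)}\le|Q_j|^{1/u}$. Then, for all measurable $f_j\ge0$,
$$\bigg\|\sum_j\langle f_j\rangle_{Q_j}b_j\bigg\|_{\E}
\ls\bigg\|\sum_jf_j\bigg\|_{\E},$$
where the implicit constant is also independent of $\{Q_j\}$ and $\{b_j\}$.
\end{proposition}

\begin{proof}
Let $Tg(x,y):=\sum_j\langle g_j(\cdot,y)\rangle_{Q_j-y}\,b_j(x+y)$. This operator
satisfies Lemma \ref{two}(i) and sends $\{f_j^\sharp\}$ to
$(\sum_j\langle f_j\rangle_{Q_j}b_j)^\sharp$. For $w\ge0$ on $\rn\times B$, put
$w^*:=[\cm(w^{u'})]^{1/u'}$. By H\"older's inequality,
$$\int_\rn b_j(x+y)w(x,y)\,dx\ls|Q_j|\inf_{z\in Q_j-y}w^*(z,y).$$
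For $p\in\{p_-,p_+\}$, Lemma \ref{mixed} with the exponents $(q'/u',p'/u')$ now
yields
$$\iint(Tg)\,w\ls\iint|g|_1\,w^*\ls\|\,|g|_1\|_{(q,p)}\|w\|_{(q',p')}.$$
This proves Lemma \ref{two}(ii) with $r=1$. That lemma and \eqref{lift} give the
conclusion.
\end{proof}

\section{Orlicz-slice Hardy spaces\label{s3}}

From now on, $t,q\in(0,\infty)$, $\Phi$ is an Orlicz function with arbitrary
positive types $p_\pm$, and $X:=\E$. We fix $\varphi\in\cs(\rn)$ with
$\int\varphi\ne0$.

\begin{definition}
For $f\in\cs'(\rn)$, let $M(f,\varphi):=\sup_{\tau>0}|\varphi_\tau*f|$. The
\emph{Orlicz-slice Hardy space} $(HE_\Phi^q)_t(\rn)$ consists of those $f$ for
which $\|M(f,\varphi)\|_X<\infty$. For $N\in\mathbb N$, let $\mathcal F_N$ be the
set of $\psi\in\cs(\rn)$ with
$\sum_{|\alpha|\le N}\sup_x(1+|x|)^{N+n}|\partial^\alpha\psi(x)|\le1$. The
\emph{grand maximal function} is
$$M_Nf(x):=\sup\{|\psi_\tau*f(y)|:\ \psi\in\mathcal F_N,\ \tau>0,\ |x-y|<\tau\}.$$
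\end{definition}

\begin{definition}\label{atom}
Let $u\in(\max\{1,q,p_+\},\infty]$ and $s\in(0,\min\{1,q,p_-\})$, and let
$d\ge\lfloor n(1/s-1)\rfloor$ be an integer. An \emph{atom} for a cube $Q$ is a
function $a$ supported in $Q$ such that
$\|a\|_{L^u(\rn)}\le|Q|^{1/u}/\|\chi_Q\|_X$ and $\int a(x)x^\alpha\,dx=0$ for
$|\alpha|\le d$. For $f\in\cs'(\rn)$, let
$$\|f\|_{\rm at}:=\inf\Bigg\|\bigg\{\sum_j\bigg[\frac{\lambda_j}
{\|\chi_{Q_j}\|_X}\bigg]^s\chi_{Q_j}\bigg\}^{1/s}\Bigg\|_X.$$
The infimum runs over all representations $f=\sum_j\lambda_ja_j$ in $\cs'(\rn)$
with $\lambda_j\ge0$ and $a_j$ an atom for $Q_j$, and $\inf\emptyset:=\infty$.
\end{definition}

The following theorem contains \cite[Theorem 3.11]{zyyw}.

\begin{theorem}\label{hardy}
Let $u$, $s$ and $d$ be as in Definition \ref{atom}. For every sufficiently large
$N$ and every $f\in\cs'(\rn)$,
$$\|M(f,\varphi)\|_X\sim\|M_Nf\|_X\sim\|f\|_{\rm at},$$
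with constants independent of $f$ and $t$.
\end{theorem}

\section{Proof of the result from Section \ref{s3}\label{s4}}

Let $\Phi_s(\tau):=\Phi(\tau^{1/s})$ and $Y:=(E_{\Phi_s}^{q/s})_t(\rn)$, so that
$\|\,|h|^s\|_Y=\|h\|_X^s$. Since $q/s>1$ and $\Phi_s$ has types $p_\pm/s>1$,
Theorem \ref{main} applies to $Y$. So does Proposition \ref{av}, with $u/s$ in
place of $u$.

We need two further lemmas. The first is a known pointwise estimate, and we
include its proof by the method of Str\"omberg and Torchinsky \cite{st}.

\begin{lemma}\label{grand}
If $N$ is large enough, depending on $n$, $s$ and $\varphi$, then
$(M_Nf)^s\ls\cm(M(f,\varphi)^s)$ for all $f\in\cs'(\rn)$.
\end{lemma}

\begin{proof}
By \cite[Chapter III, \S1.3, Lemma 2]{stein}, each $\psi\in\cs(\rn)$ can be
written as $\sum_{k\ge0}\eta^{(k)}*\varphi_{2^{-k}}$, where
$|\eta^{(k)}(z)|\le C_L2^{-kL}(1+|z|)^{-L}$ for every $L$. Here $C_L$ is
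controlled by finitely many Schwartz seminorms of $\psi$. Hence
\begin{equation}\label{rep}
|\psi_\tau*f(y)|\le C_L\sum_{k\ge0}2^{-kL}\int_\rn
\frac{|\varphi_{2^{-k}\tau}*f(z)|}{\tau^n(1+|y-z|/\tau)^L}\,dz.
\end{equation}
Fix $b>n/s$ and a point $x$ at which $V:=\cm(M(f,\varphi)^s)(x)$ is finite. Let
$$U:=\sup_{z\in\rn,\,\sigma>0}|\varphi_\sigma*f(z)|(1+|x-z|/\sigma)^{-b}.$$
In \eqref{rep}, take $L=b+1$ and use
$$|\varphi_{2^{-k}\tau}*f(z)|\le M(f,\varphi)(z)^s
\big[2^{kb}(1+|x-z|/\tau)^bU\big]^{1-s}.$$
For $N$ large and $\psi\in\mathcal F_N\cup\{\varphi\}$, we obtain
$$\frac{|\psi_\tau*f(y)|}{(1+|x-y|/\tau)^b}
\ls U^{1-s}\int_\rn\frac{M(f,\varphi)(z)^s}{\tau^n(1+|x-z|/\tau)^{bs}}\,dz
\ls U^{1-s}V.$$
Thus both $U$ and $M_Nf(x)$ are $\ls U^{1-s}V$, which proves the lemma if
$U<\infty$.

To see that $U<\infty$, define $U_\epsilon$ like $U$, but with the extra factor
$$\omega(z,\sigma):=\min\{1,\sigma/\epsilon\}^m(1+\epsilon|z|+\epsilon\sigma)^{-m}\le1.$$
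Since $f$ is tempered, there is an $m$, depending on $f$, such that
$U_\epsilon<\infty$ for all $\epsilon>0$. Moreover,
$\omega(y,\tau)\le2^{km}(1+|y-z|/\tau)^m\omega(z,2^{-k}\tau)$. The preceding
computation with $\psi=\varphi$ and $L=b+m+1$ therefore gives
$U_\epsilon^s\le C_{(m)}V$. Now let $\epsilon\to0$.
\end{proof}

The second lemma adapts Calder\'on's construction of atoms \cite{ca2}, in the
telescoping form of Dekel et al.\ \cite{dkkp}, which we combine with a smooth
partition of unity.

\begin{lemma}\label{dec}
Let $0\ne f\in\cs'(\rn)$ and suppose that $H:=M_Nf\in X$. Then
$f=\sum_{j\in\zz}\sum_iA_{j,i}$ unconditionally in $\cs'(\rn)$, where
$|A_{j,i}|\ls2^j\chi_{\kappa Q_{j,i}}$ and the moments of $A_{j,i}$ vanish up to
order $d$. Here $\kappa\ge1$ depends only on $n$, and the cubes $Q_{j,i}$ satisfy
$\sum_i\chi_{Q_{j,i}}\ls\chi_{\{H>2^j\}}$.
\end{lemma}

\begin{proof}
Choose $\vartheta\in C_c^\infty(B(0,1))$ with integral $1$ and vanishing moments
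of orders $1,\dots,d+n$. Let $P_k$ be convolution with $\vartheta_{2^{-k}}$, and
put $D_k:=P_{k+1}-P_k$ and $S_k:=P_{k+1}+P_k$. Then
$D_kS_k=P_{k+1}^2-P_k^2$, and the definition of $M_N$ gives
\begin{equation}\label{size}
|S_kf(y)|+|P_k^2f(y)|+|P_{k+1}^2f(y)|\ls H(z)
\qquad\text{if }|y-z|\le4\cdot2^{-k}.
\end{equation}

We claim that $\|\chi_{B(y,R)}\|_X\ge c_t\min\{R^{n/q},R^{n/s}\}$ for some
$c_t>0$ independent of $y$ and $R$. For $R\ge2t$, this is immediate from the
definition of $X$. For $R<2t$, it follows from
$\chi_{B(y,2t)}\ls(t/R)^n\cm\chi_{B(y,R)}$ and Theorem \ref{main} on $Y$.
Consequently, the left-hand side of \eqref{size} is at most
$C_{(f,t)}\max\{2^{kn/q},2^{kn/s}\}$. In particular, $P_k^2f\to0$ uniformly as
$k\to-\infty$, and so $f=\sum_{k\in\zz}D_kS_kf$ in $\cs'(\rn)$. For
$\zeta\in\cs(\rn)$, Taylor's formula gives
$\|D_k^*\zeta\|_{L^1(\rn)}\le C_{(\zeta)}\min\{1,2^{-k(d+n+1)}\}$, where $D_k^*$
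is the transpose of $D_k$. Since $d+n+1>n/s$, it follows that
\begin{equation}\label{abs}
\sum_{k\in\zz}\int_\rn|S_kf|\,|D_k^*\zeta|<\infty.
\end{equation}

The function $H$ is lower semicontinuous, positive everywhere and finite almost
everywhere. Each set $O_j:=\{H>2^j\}$ is open, and $O_j\ne\rn$ because
$1\notin X$. Let $\rho_j:=\operatorname{dist}(\cdot,\rn\setminus O_j)$ and
$$E_{j,k}:=\{y:\ \rho_{j+1}(y)\le4\cdot2^{-k}<\rho_j(y)\}\subset O_j.$$
Thus $y\in E_{j,k}$ exactly when the minimum of $H$ on
$\overline B(y,4\cdot2^{-k})$ lies in $(2^j,2^{j+1}]$. For each $k$, these sets
partition $\rn$, and the left-hand side of \eqref{size} is $\ls2^j$ on $E_{j,k}$.

Take a Whitney partition of unity $\chi_{O_j}=\sum_i\eta_{j,i}$. Here
$\eta_{j,i}\ge0$ is supported in a cube $Q_{j,i}\subset O_j$ of side
$\ell_{j,i}$, these cubes have bounded overlap,
$|\nabla\eta_{j,i}|\ls1/\ell_{j,i}$, and $\rho_j\ls\ell_{j,i}$ on $Q_{j,i}$.
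Define
\begin{equation}\label{A}
A_{j,i}:=\sum_kD_k(\eta_{j,i}\chi_{E_{j,k}}S_kf).
\end{equation}
By \eqref{abs}, this series converges in $\cs'(\rn)$, and $\sum_{j,i}A_{j,i}=f$
unconditionally. Only indices with $2^{-k}\ls\ell_{j,i}$ contribute to
\eqref{A}, and we sum over these alone. All terms are thus supported in
$\kappa Q_{j,i}$ and have the required moments. It remains to bound the partial
sums by $C2^j$, since the bound, the support and the moments then pass to the
limit.

Fix $x$. Replacing $\eta_{j,i}(y)$ by $\eta_{j,i}(x)$ inside the convolutions
changes a partial sum by $\ls\sum_k2^j2^{-k}/\ell_{j,i}\ls2^j$. So it suffices to
bound the sums of the terms $D_k(\chi_{E_{j,k}}S_kf)(x)$ over finite intervals of
indices $k$. Each term is $O(2^j)$. Write $\delta:=2^{-k}$. There are three cases.
\begin{enumerate}
\item[(a)] If $\rho_{j+1}(x)\ge5\delta$ or $\rho_j(x)\le3\delta$, then
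$B(x,\delta)\cap E_{j,k}=\emptyset$ and the term vanishes.
\item[(b)] If $\rho_{j+1}(x)\le3\delta$ and $\rho_j(x)\ge5\delta$, then
$B(x,\delta)\subset E_{j,k}$ and the term equals $P_{k+1}^2f(x)-P_k^2f(x)$. These
indices form an interval, so their sum telescopes. It is $O(2^j)$ by \eqref{size}.
\item[(c)] Otherwise $\rho_j(x)$ or $\rho_{j+1}(x)$ lies in $(3\delta,5\delta)$,
which happens for at most two indices $k$.
\end{enumerate}
This proves the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hardy}]
Lemma \ref{grand} and Theorem \ref{main} on $Y$ give
$\|M_Nf\|_X\ls\|M(f,\varphi)\|_X$.

Next, let $f\ne0$ and $M_Nf\in X$. In Lemma \ref{dec}, each $A_{j,i}$ is
$C2^j\|\chi_{\kappa Q_{j,i}}\|_X$ times an atom for $\kappa Q_{j,i}$. Since
$\langle\chi_Q\rangle_{\kappa Q}=\kappa^{-n}$, Proposition \ref{av} yields
$$\|f\|_{\rm at}^s\ls\bigg\|\sum_{j,i}2^{js}\chi_{\kappa Q_{j,i}}\bigg\|_Y
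\ls\bigg\|\sum_{j,i}2^{js}\chi_{Q_{j,i}}\bigg\|_Y
\ls\|(M_Nf)^s\|_Y=\|M_Nf\|_X^s.$$

Finally, let $f=\sum_j\lambda_ja_j$ be as in Definition \ref{atom}. Put
$c_j:=\lambda_j/\|\chi_{Q_j}\|_X$ and $\tilde a_j:=\|\chi_{Q_j}\|_Xa_j$. We have
$M(\tilde a_j,\varphi)\ls\cm\tilde a_j$ and
$\|\cm\tilde a_j\|_{L^u(\rn)}\ls|Q_j|^{1/u}$. For $k\ge2$, Taylor's formula and
the vanishing moments give $M(\tilde a_j,\varphi)\ls2^{-k(n+d+1)}$ on
$2^kQ_j\setminus2^{k-1}Q_j$. Let $b_{j,1}:=c(\cm\tilde a_j)^s\chi_{2Q_j}$, with
$c>0$ a small constant, and let $b_{j,k}:=\chi_{2^kQ_j}$ for $k\ge2$. Then
$\|b_{j,k}\|_{L^{u/s}(\rn)}\le|2^kQ_j|^{s/u}$ for all $k\ge1$. With
$\gamma:=(n+d+1)s-n>0$, we obtain
$$M(f,\varphi)^s\ls\sum_j\sum_{k\ge1}c_j^s2^{-k(n+d+1)s}b_{j,k}
=\sum_j\sum_{k\ge1}\big\langle2^{-k\gamma}c_j^s\chi_{Q_j}\big\rangle_{2^kQ_j}
b_{j,k}.$$
Proposition \ref{av} gives
$\|M(f,\varphi)\|_X^s\ls\|\sum_jc_j^s\chi_{Q_j}\|_Y$. Taking the infimum over all
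representations, we conclude that $\|M(f,\varphi)\|_X\ls\|f\|_{\rm at}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ap} P. Auscher and C. Prisuelos-Arribas, Tent space boundedness via
extrapolation, Math. Z. 286 (2017), 1575--1604.

\bibitem{ba} R. J. Bagby, An extended inequality for the maximal function,
Proc. Amer. Math. Soc. 48 (1975), 419--422.

\bibitem{bp} A. Benedek and R. Panzone, The space $L^p$, with mixed norm,
Duke Math. J. 28 (1961), 301--324.

\bibitem{ca1} A. P. Calder\'on, Ergodic theory and translation-invariant
operators, Proc. Nat. Acad. Sci. U.S.A. 59 (1968), 349--353.

\bibitem{ca2} A. P. Calder\'on, An atomic decomposition of distributions in
parabolic $H^p$ spaces, Adv. Math. 25 (1977), 216--225.

\bibitem{dkkp} S. Dekel, G. Kerkyacharian, G. Kyriazis and P. Petrushev, A new
proof of the atomic decomposition of Hardy spaces, arXiv:1409.0419.

\bibitem{fs} C. Fefferman and E. M. Stein, Some maximal inequalities,
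Amer. J. Math. 93 (1971), 107--115.

\bibitem{ho1} K.-P. Ho, Operators on Orlicz-slice spaces and Orlicz-slice Hardy
spaces, J. Math. Anal. Appl. 503 (2021), 125279.

\bibitem{ho2} K.-P. Ho, Singular integrals and sublinear operators on amalgam
spaces and Hardy-amalgam spaces, Math. Scand., doi:10.7146/math.scand.a-128966.

\bibitem{kk} V. Kokilashvili and M. Krbec, Weighted Inequalities in Lorentz and
Orlicz Spaces, World Scientific, 1991.

\bibitem{le} A. K. Lerner, Dual boundedness of the maximal operator on concave
Banach function spaces, arXiv:2608.01140.

\bibitem{ma} L. Maligranda, Orlicz Spaces and Interpolation, Semin\'arios de
Matem\'atica 5, Universidade Estadual de Campinas, 1989.

\bibitem{shyy} Y. Sawano, K.-P. Ho, D. Yang and S. Yang, Hardy spaces for ball
quasi-Banach function spaces, Dissertationes Math. 525 (2017), 1--102.

\bibitem{sin} Y. Sawano, M. Izuki and T. Noi, Vector-valued Hardy--Littlewood
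maximal inequalities on ball Banach function spaces, arXiv:2608.15511.

\bibitem{stein} E. M. Stein, Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals, Princeton University Press, 1993.

\bibitem{st} J.-O. Str\"omberg and A. Torchinsky, Weighted Hardy Spaces, Lecture
Notes in Mathematics 1381, Springer, 1989.

\bibitem{zyyw} Y. Zhang, D. Yang, W. Yuan and S. Wang, Real-variable
characterizations of Orlicz-slice Hardy spaces, Anal. Appl. (Singap.) 17 (2019),
597--664; arXiv:1803.09216.

\end{thebibliography}

\end{document}
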